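\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\m}{^{-1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\size}[1]{\lVert#1\rVert}
\newcommand{\gp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Prob}{Prob}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Indexed word problems and hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the word problem of a hyperbolic group is an indexed language if and only if the group is virtually free. This answers, for all hyperbolic groups, the question whether nested stack automata solve more word problems than pushdown automata do. In particular, no group containing a closed hyperbolic surface group has an indexed word problem. The proof compares a polygon inscribed in a randomly perturbed circle with its image in a real tree.
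\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 20F10, 20F67, 68Q45}

\maketitle

\section{Introduction}

In 1983 David Muller and Paul Schupp~\cite{MS}, continuing work of Anisimov~\cite{Ani}, determined which word problems can be solved with a single stack. Recall that the \emph{word problem} of a finitely generated group is the language of all words over a finite symmetric generating set that represent the identity. Together with Dunwoody's accessibility theorem~\cite{Dun}, their result is the following.

\begin{theorem}\label{thm:MS}
A finitely generated group has a context-free word problem if and only if it is virtually free.
\end{theorem}

The classical next step beyond context-free languages is given by Aho's \emph{indexed languages}, which are those accepted by nondeterministic nested stack automata~\cite{Aho68}, \cite{Aho69}. It is a long-standing question whether any group has a word problem that is indexed without being context-free. Gilman and Shapiro~\cite{GS} addressed it in 1998. They proved that an accessible group is virtually free if its word problem is accepted by a nested stack automaton that is deterministic and has limited erasing.

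We settle the question for hyperbolic groups, with no restriction on the automaton.

\begin{theorem}\label{thm:main}
A hyperbolic group has an indexed word problem if and only if it is virtually free.
\end{theorem}

Indexed languages are closed under inverse homomorphisms~\cite{Aho68}. Hence the property does not depend on the generating set and passes to finitely generated subgroups, and we obtain the following.

\begin{corollary}
If a finitely generated group has an indexed word problem, then all of its hyperbolic subgroups are virtually free. In particular, it does not contain the fundamental group of a closed surface of negative Euler characteristic.
\end{corollary}

As far as we know, even the case of a surface of genus two is new. Some hyperbolic groups can be excluded on algorithmic grounds, since an indexed word problem makes subgroup membership decidable, and this fails in the examples of Rips~\cite{Rips}; that argument says nothing about surface groups. Note also that enlarging the class of languages in Theorem~\ref{thm:MS} may well produce new groups. The word problem of $\Zbb^2$ is multiple context-free~\cite{Sal}, although that of a closed hyperbolic $3$-manifold group is not~\cite{GKS}. We do not settle the indexed case for arbitrary finitely generated groups.

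Our proof plays two facts against each other.
\begin{itemize}
\item[(a)] A grammar retains only finitely much information about the unread part of its stack. Hence a relation that it derives for one stack remains true for all stacks of the same type.
\item[(b)] A large circle in the Cayley graph can be perturbed so that one cannot travel far along it by long jumps taken from a small repertoire.
\end{itemize}
A derivation of the perturbed circle produces an inscribed polygon with at least one long side. By~(a), the word read along this polygon also describes a closed path in a limiting real tree. A closed path in a tree has to fold, and we show that it cannot do so without violating~(b).

Replacing a stack with an equivalent one is a standard device, which underlies the pumping and shrinking lemmas of Hayashi~\cite{Hay} and Gilman~\cite{Gil}. The passage to a real tree is the method of Bestvina~\cite{Bes} and Paulin~\cite{Pau}, in the setting of Sela's limit groups~\cite{Sel}. Apart from the basic theory of hyperbolic groups~\cite{BH}, we use the following two results.

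\begin{theorem}[Bonk--Kleiner~\cite{BK}]\label{thm:BK}
If a hyperbolic group is not virtually free, then the hyperbolic plane embeds quasi-isometrically in its Cayley graph.
\end{theorem}

\begin{theorem}[Sela~\cite{Sel}, Reinfeldt--Weidmann~\cite{RW}]\label{thm:EN}
Every hyperbolic group $\Gamma$ is equationally Noetherian: every subset $N$ of a finitely generated free group $F$ has a finite subset $N_0$ such that each homomorphism $F\to\Gamma$ that kills $N_0$ kills $N$.
\end{theorem}

In~\S\ref{sec:setup} we extract polygons from derivations and state the precise form of~(b), Theorem~\ref{thm:rough}. Two examples in~\S\ref{sec:examples} motivate its formulation, and its proof occupies~\S\ref{sec:rough}. We construct the limiting tree in~\S\ref{sec:tree}, and prove Theorem~\ref{thm:main} in~\S\ref{sec:main}.

\section{Indexed grammars and inscribed polygons}\label{sec:setup}

Fix a hyperbolic group $\Gamma$ that is not virtually free, and a Cayley graph $\Delta$ with metric $d$. We write $\abs{p}=d(1,p)$. Fix also an embedding of the Poincar\'e disk as in Theorem~\ref{thm:BK}, sending the center to $1$. The letter $C$ and the symbol $O(\cdot)$ refer to constants that depend only on these data.

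The embedding extends to a homeomorphism $\xi$ from $\Rbb/2\pi\Zbb$ onto a subset of $\partial\Delta$. Choose for each $\theta$ a geodesic ray $c_\theta$ from $1$ to $\xi(\theta)$, and let $\gp{\theta}{\theta'}$ be the Gromov product of $\xi(\theta)$ and $\xi(\theta')$ at $1$. We have the following facts.
\begin{itemize}
\item[(G1)] $d\bigl(c_\theta(s),c_{\theta'}(s')\bigr)=s+s'-2\min\{s,s',\gp{\theta}{\theta'}\}+O(1)$.
\item[(G2)] $\gp{\theta_0}{\theta_k}\ge\min_i\gp{\theta_{i-1}}{\theta_i}-O(\log 2k)$ for all $\theta_0,\ldots,\theta_k$.
\item[(G3)] $\gp{\theta}{\theta'}$ tends to infinity if and only if the angular distance between $\theta$ and $\theta'$ tends to $0$.
\item[(G4)] If $\theta,\theta'$ lie in an arc of length at most $\pi$ with endpoints $a,b$, then $\gp{\theta}{\theta'}\ge\gp{a}{b}-O(1)$.
\end{itemize}
The first three are standard. For the last, let $p$ be the point of the geodesic $ab$ in the disk that is nearest to the center. The radii ending at $a,b,\theta,\theta'$ all pass within bounded distance of $p$. By stability of quasi-geodesics, the four corresponding rays in $\Delta$, as well as a geodesic from $\xi(a)$ to $\xi(b)$, pass within bounded distance of the image of~$p$. This gives~(G4).

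Throughout the paper $r$ is a large integer, and
\[
A=\lfloor\sqrt r\rfloor,\qquad R=r^3.
\]
The \emph{size} of a closed arc $J$ of the circle is
\[
\size{J}=\max\Bigl\{0,\;R-\inf_{\theta,\theta'\in J}\gp{\theta}{\theta'}\Bigr\}.
\]
Size is monotone under inclusion, and the whole circle has size $R-O(1)$. By~(G2), consecutive arcs satisfy
\begin{equation}\label{eq:union}
\size{J_1\cup\cdots\cup J_k}\le\max_i\size{J_i}+O(\log 2k).
\end{equation}
Let $\Sigma$ be a ball about $1$ in $\Gamma$ whose radius is at least $1$ and exceeds the error term in~(G1). We use $\Sigma$ as our alphabet, and let $W\subseteq\Sigma^*$ be the word problem.

\begin{definition}
An \emph{$r$-loop} is a sequence of vertices $g_0,\ldots,g_n=g_0$ of $\Delta$, together with parameters $\theta_0\le\cdots\le\theta_n=\theta_0+2\pi$, such that
\[
g_i\in c_{\theta_i},\qquad R\le\abs{g_i}<R+A,\qquad g_{i-1}\m g_i\in\Sigma,\qquad\theta_i-\theta_{i-1}<1.
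\]
The letters $g_{i-1}\m g_i$ form the \emph{word} of the loop, which belongs to $W$.
\end{definition}

Two positions $P,Q$ on a loop determine two complementary arcs of parameters, the arc from $P$ forward to $Q$ and the one from $Q$ forward to $P$. If $J$ is either of them, then (G1) and (G4) give
\begin{equation}\label{eq:chord}
\begin{aligned}
d(P,Q)&\le2\size{J}+O(A),\\
d(P,Q)&=2\size{J}+O(A)\quad\text{if $J$ has length at most $\pi$}.
\end{aligned}
\end{equation}

We take indexed grammars in the normal form of~\cite{Aho68}. There are finitely many \emph{nonterminals} $X,Y,Z,\ldots$ and finitely many \emph{indices} $f,\ldots$. A \emph{stack} is a word $\sigma$ in the indices, and a \emph{term} is an expression $X\sigma$. There are finitely many rules, of four kinds, which rewrite terms as follows for every $\sigma$:
\[
X\sigma\to a,\qquad X\sigma\to Y\sigma\,Z\sigma,\qquad X\sigma\to Yf\sigma,\qquad Xf\sigma\to Y\sigma.
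\]
Here $a$ is in $\Sigma$ or is empty. We call these \emph{terminal}, \emph{binary}, \emph{push} and \emph{pop} rules. The grammar generates the words over $\Sigma$ that can be derived from a distinguished nonterminal with empty stack.

Suppose that such a grammar generates $W$. The \emph{type} $\tau(\sigma)$ of a stack is the set of all $X$ such that $X\sigma$ occurs in a derivation of some word of $W$. If $X\in\tau(\sigma)$, then all words over $\Sigma$ derivable from $X\sigma$ represent the same element of $\Gamma$, since they can be exchanged in that derivation. Call this element $h_\sigma(X)$. Letting the letters of $\Sigma$ represent themselves, we obtain a homomorphism $h_\sigma$ from the free group on $\Sigma\cup\tau(\sigma)$ to $\Gamma$.

Let $\nu$ be a node labeled $X\sigma$ in the derivation tree of a word of $W$. Descend from $\nu$ along every branch, stopping at the first node that is a leaf, or has stack $\sigma$ and is rewritten by a pop rule. The stopping nodes, read from left to right, form the \emph{frontier} of $\nu$. Dropping their stacks, they spell a word over $\Sigma\cup\tau(\sigma)$.

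\begin{lemma}\label{lem:type}
There is a constant $C_0\ge1$, depending only on the grammar, with the following property. Let $\nu$ be labeled $X\sigma$, and let $w$ be the word spelled by its frontier.
\begin{enumerate}
\item If $\tau(\sigma')=\tau(\sigma)$, then $h_{\sigma'}(X)=h_{\sigma'}(w)$.
\item If $\abs{h_\sigma(y)}\le r$ for all $y\in\Sigma$ and all letters $y$ of $w$, then $\abs{h_\sigma(X)}\le C_0r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The derivation from $\nu$ to its frontier never reads $\sigma$, so it remains valid when $\sigma$ is replaced by $\sigma'$. Since the types agree, the resulting terms can be rewritten into words over $\Sigma$. This proves~(1).

Consider the finitely many triples $(\tau,X,\Ycal)$, with $X\in\tau$ and $\Ycal\subseteq\tau$, for which some word $w'$ over $\Sigma\cup\Ycal$ satisfies $h_{\sigma'}(X)=h_{\sigma'}(w')$ for all $\sigma'$ of type $\tau$. Choose one such word for each triple, and let $C_0$ bound their lengths. Statement~(2) follows from~(1), taking for $\Ycal$ the set of nonterminals in $w$.
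\end{proof}

An \emph{inscribed polygon} is a cyclic subdivision of an $r$-loop into consecutive, possibly degenerate, pieces, which we call \emph{sides}. A side has an initial vertex $P$, a final vertex $Q$, an arc of parameters, and a \emph{length} $d(P,Q)$. The arcs of the sides go once around the circle.

\begin{lemma}\label{lem:polygon}
Suppose that an indexed grammar generates $W$, and let $r$ be large. For every $r$-loop there are a stack $\sigma$ and an inscribed polygon, with sides labeled by letters in $\Sigma\cup\tau(\sigma)^{\pm1}$, such that:
\begin{enumerate}
\item A side from $P$ to $Q$ labeled $x$ has $Q=Ph_\sigma(x)$, and its arc has length less than~$1$.
\item All sides have length at most $C_0r$, and some side has length greater than $r$.
\item The word read around the polygon is killed by $h_{\sigma'}$ whenever $\tau(\sigma')=\tau(\sigma)$.
\end{enumerate}
\end{lemma}
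\begin{proof}
Take a derivation tree for the word of the loop. Every node spans a piece $g_i,\ldots,g_j$ of the loop. Say that it has length $d(g_i,g_j)$, and call it \emph{narrow} if $\theta_j-\theta_i<1$ and \emph{wide} if $\theta_j-\theta_i>2\pi-1$. By (G1) and (G3), a node of length at most $C_0r$ is narrow or wide.

Call a node \emph{good} if it is wide and all nodes of its frontier are narrow and of length at most $r$. The root is good, since its frontier consists of leaves. Let $\nu$ be a good node with no good proper descendant. By Lemma~\ref{lem:type}(2), it has length at most $C_0r$.

The rule at $\nu$ is neither terminal nor a pop, since $\nu$ would then be narrow. Nor is it binary. Indeed, the frontiers of the two children would be parts of the frontier of $\nu$. By Lemma~\ref{lem:type}(2) both children would have length at most $C_0r$, so one of them would be wide, and therefore good.

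Thus the rule is a push. The child $\nu'$ of $\nu$, labeled $X\sigma$ say, spans the same piece as $\nu$. Let $\mu$ be a node in the frontier of $\nu'$ that is not a leaf. Its only child has the same stack as $\nu$, and the frontier of this child is part of that of~$\nu$. The child therefore has length at most $C_0r$, and it is narrow because it is not good. The same then holds for $\mu$.

So all nodes in the frontier of $\nu'$ are narrow and of length at most $C_0r$. As $\nu'$ is not good, one of them has length greater than $r$. Take these nodes as sides, and close the polygon with the complement of the piece spanned by $\nu'$, labeled $X\m$. Then (1) and (2) hold, and (3) is Lemma~\ref{lem:type}(1).
\end{proof}

For $\gamma\in\Gamma$ of infinite order, let $E(\gamma)$ be the subgroup fixing both fixed points of $\gamma$ in $\partial\Delta$. An \emph{axis} of $\gamma$ is a geodesic line $\ell$ joining these points. Every element of $E(\gamma)$ acts on $\ell$ as a translation, up to an error $O(1)$.

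\begin{definition}\label{def:rough}
A \emph{block} is a subset of $\Gamma$ of the form $\{a\}$ or $aE(\gamma)b$, where $\abs{a},\abs{b},\abs{\gamma}\le r^2$. Let $\Bcal$ be a set of at most $A^{1/3}$ blocks. A \emph{$\Bcal$-chain} is a sequence of $R$ pairs of vertices
\[
(Q_0,P_1),\ (Q_1,P_2),\ \ldots,\ (Q_{R-1},P_R)
\]
such that:
\begin{itemize}
\item[(i)] Each $Q_{i-1}\m P_i$ lies in a block of $\Bcal$.
\item[(ii)] Each singleton $\{P_i\m Q_i\}$, for $0<i<R$, is a block of $\Bcal$.
\item[(iii)] Vertices taken from different pairs are at distance greater than $5A$.
\end{itemize}
An $r$-loop is \emph{rough} if, for every such $\Bcal$, no $\Bcal$-chain can be formed from its vertices.
\end{definition}

The next statement does not involve grammars; it is proved in~\S\ref{sec:rough}.

\begin{theorem}\label{thm:rough}
For every sufficiently large $r$ there exists a rough $r$-loop.
\end{theorem}

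\section{Two examples}\label{sec:examples}

The following examples are not needed for the proofs. They show two kinds of relation that a grammar can produce uniformly in the stack.

Let $s_1\cdots s_k\in W$, and let $t\in\Sigma$ have infinite order. A grammar can push an index $f$ any number $n$ of times, and then split into $Y_{s_1}\cdots Y_{s_k}$, where $Y_s$ unloads the stack to produce $t^{-n}st^n$. The relation $Y_{s_1}\cdots Y_{s_k}=1$ holds for every $n$. Up to translation, the corresponding polygon has vertices $s_1\cdots s_it^n$; these are the tips of $k$ spikes attached to a fixed loop. When distances are divided by $n$ and $n$ grows, the loop shrinks to a point, and the polygon tours a finite tree whose leaves are all equally far from that point. The number of sides is arbitrary, but they take at most $\abs{\Sigma}$ values. Roughness is designed to prevent such a tour from following an $r$-loop.

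Now let $X$ produce $t^n$ from the same stack. The relation $Xt^mX\m t^{-m}=1$ holds for all $m$ and $n$. Fixing $m$ and rescaling as before, the two long sides fall onto the same segment. The element $t^m$ that carries one to the other is not confined to a finite set as $m$ varies, but only to a cyclic group. This is the reason for allowing infinite blocks in Definition~\ref{def:rough}.

\section{Proof of Theorem~\ref{thm:rough}}\label{sec:rough}

\begin{lemma}\label{lem:sphere}
For every block $B$, every $Q\in\Gamma$ and every integer $s$, at most $C$ points $P\in QB$ satisfy $\abs{P}=s$.
\end{lemma}
\begin{proof}
We may assume $B=aE(\gamma)b$. Let $\ell$ be an axis of $\gamma$, and let $p,q$ be vertices of $\ell$ nearest to $p_0=(Qa)\m$ and to $b$, respectively. For $z\in E(\gamma)$, the point $zq$ is within $O(1)$ of a nearest point projection of $zb$ to $\ell$. Hence either $d(p,zq)=O(1)$, or
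\[
\abs{Qazb}=d(p_0,zb)=d(p_0,p)+d(p,zq)+d(q,b)+O(1).
\]
The condition $\abs{Qazb}=s$ thus confines $zq$ to three balls of bounded radius, and $zq$ determines $z$.
\end{proof}

By (G3), the circle is a finite union of consecutive arcs of size $0$. Grouping them and using~\eqref{eq:union}, we divide it into consecutive closed arcs $J_j$, indexed cyclically, whose sizes are between $A$ and $A+O(1)$. We call them \emph{sectors}. For large $r$ there are at least ten of them.

Each sector contains $A^2$ parameters whose rays are pairwise disjoint from radius $R$ on. To see this, choose by (G1) a constant $C_1$ such that $\gp{\theta}{\theta'}\le R-C_1$ guarantees disjointness. Take a maximal subset of the sector whose distinct points satisfy this inequality, and let $k$ be its cardinality. Every point of the sector has product greater than $R-C_1$ with one of these $k$ points. Crossing the sector in small steps and deleting repetitions, we can join any two of its points by a sequence of at most $k+2$ points with consecutive products at least $R-O(1)$. Then (G2) gives $A\le O(\log2k)$, so $k\ge A^2$ for large $r$.

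For each $j$ choose $t_j$ uniformly among $A^2$ such parameters in $J_j$, and $\rho_j$ uniformly in $\{R,\ldots,R+A-1\}$, all choices being independent. Let $\Ccal$ be the random set made of the following vertices, for all $j$:
\begin{itemize}
\item the points $c_\theta(\rho_{j-1})$, for $\theta\in J_j$ up to $t_j$;
\item the vertices of $c_{t_j}$ between the radii $\rho_{j-1}$ and $\rho_j$, which form a \emph{radial piece};
\item the points $c_\theta(\rho_j)$, for $\theta\in J_j$ from $t_j$ on.
\end{itemize}
Sampling the parameters finely enough, (G1) and (G3) give an $r$-loop with vertices in $\Ccal$. It is therefore enough to show that, with positive probability, $\Ccal$ contains no chain.

Only vertices $P$ with $R\le\abs{P}<R+A$ matter. For such a $P$, let $\Theta(P)$ be the set of all $\theta$ with $P\in c_\theta$. By (G1) and (G4), any two points of $\Theta(P)$ are joined by an arc of size $O(1)$, which cannot contain a sector. So $\Theta(P)$ meets at most two sectors, and these are consecutive. Let $I(P)$ consist of the indices $j-1,j$ for which $J_j$ meets $\Theta(P)$; it is a set of at most three consecutive indices. The event $P\in\Ccal$ depends only on the pairs $(t_j,\rho_j)$ with $j\in I(P)$. If it occurs, then $P$ is on a radial piece or $\abs{P}=\rho_j$ for some $j\in I(P)$. Consequently
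\begin{equation}\label{eq:one}
\Prob(\text{$P$ is on a radial piece})\le2/A^2,\qquad\Prob(P\in\Ccal)\le5/A.
\end{equation}
If $I(P)$ meets $I(Q)$, then (G1) and~\eqref{eq:union} give $d(P,Q)\le4A+O(1)\le5A$.

We claim that, for every vertex $Q$ and every block $B$,
\begin{equation}\label{eq:two}
\sum_{P\in QB}\Prob(P,Q\in\Ccal)\le C/A.
\end{equation}
By Lemma~\ref{lem:sphere} there are $O(A)$ nonzero terms. Those with $I(P)\cap I(Q)=\emptyset$ contribute $O(A)\cdot(5/A)^2$, by independence. The events in which $P$ is on a radial piece contribute $O(A)\cdot2/A^2$. In all remaining events $\abs{P}=\rho_j$, where $j$ is one of at most seven indices determined by $Q$. By Lemma~\ref{lem:sphere}, for each outcome only $O(1)$ points $P$ have this property, so these events contribute $O(1)\cdot\Prob(Q\in\Ccal)$. Together with~\eqref{eq:one}, this proves~\eqref{eq:two}.

Fix $\Bcal$, and write $K=A^{1/3}$. By condition~(iii), the probability that a given $\Bcal$-chain lies in $\Ccal$ is $\prod_i\Prob(Q_{i-1},P_i\in\Ccal)$. We sum these products over all sequences satisfying (i) and (ii), starting with the last vertex. By~\eqref{eq:two}, each sum over $P_i$ contributes a factor at most $CK/A$. Given $P_i$ there are at most $K$ choices for $Q_i$, and there are at most $e^{CR}$ choices for $Q_0$. Finally, there are at most $e^{CKr^2}\le e^{CR}$ choices for $\Bcal$. The probability that $\Ccal$ contains a chain is therefore at most
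\[
e^{2CR}\,(CK^2/A)^R=\bigl(Ce^{2C}A^{-1/3}\bigr)^R,
\]
which is less than $1$ for large $r$. This proves Theorem~\ref{thm:rough}.

\section{The limiting tree}\label{sec:tree}

Assume from now on that $W$ is indexed. For every large $r$ choose a rough $r$-loop, and apply Lemma~\ref{lem:polygon}. We obtain a stack $\sigma_r$ and a polygon $\Pi_r$, around which we read a word $w_r$. Restrict $r$ to an infinite set on which $\tau(\sigma_r)$ and the set $\Ycal$ of nonterminals occurring in $w_r$ are constant. Let $F$ be the free group on $\Sigma\cup\Ycal$, and let $h_r\colon F\to\Gamma$ be the restriction of $h_{\sigma_r}$. Lemma~\ref{lem:polygon}(3) says that
\begin{equation}\label{eq:generic}
h_{r'}(w_r)=1\qquad\text{for all $r$ and $r'$.}
\end{equation}

Fix a nonprincipal ultrafilter $\omega$ on our set of integers. By ``most $r$'' we mean all $r$ in some member of $\omega$. We write $o(r)$ for an error bounded by a function of $r$ whose ratio to $r$ has $\omega$-limit $0$; the bounding function never depends on the sides of $\Pi_r$ under consideration. Note that $A$ and $\log R$ are $o(r)$.

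Let $L$ be the quotient of $F$ by the subgroup of elements killed by most $h_r$. By Theorem~\ref{thm:EN}, most $h_r$ factor through $L$, and we keep only these. Since $\abs{h_r(x)}\le C_0r$ for all generators $x$, the group $L$ acts by isometries on the ultralimit $T$ of the pointed spaces $(\Delta,d/r,1)$. This is a real tree; we denote its base point by $*$ and its metric by $d_T$.

For a letter $x\in\Sigma\cup\Ycal^{\pm1}$ set $\eta(x)=d_T(*,x*)/2$, and call $x$ \emph{long} if $\eta(x)>0$. By Lemma~\ref{lem:polygon}(2), some $x\in\Ycal$ is long, so every $w_r$ contains a long letter. The \emph{height} of a point of $[*,x*]$ is its distance from the nearer endpoint.

A \emph{marked germ} consists of a long letter $x$ and a germ of oriented subsegment of $[*,x*]$, issuing from a point whose height is $\eta(y)$ for some long letter $y$. It is \emph{upward} or \emph{downward} according as the height increases or decreases along it. There are finitely many marked germs. Let $L_\alpha$ be the stabilizer in $L$ of the marked germ $\alpha$, viewed as a germ in $T$.

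\begin{lemma}\label{lem:stab}
Either $L_\alpha$ is finite, or it contains an element $z_\alpha$ such that, for most $r$, the element $h_r(z_\alpha)$ has infinite order and $h_r(L_\alpha)\subseteq E(h_r(z_\alpha))$.
\end{lemma}
\begin{proof}
We use Paulin's commutator argument~\cite{Pau}. Finitely many elements of $L_\alpha$ fix a common nondegenerate segment of $T$ pointwise. Their $h_r$-images move by $o(r)$ the ends of a geodesic whose length is proportional to $r$, and hence act on its middle third as translations by $o(r)$, up to an error $O(1)$. Their commutators move the midpoint by $O(1)$, and only $O(1)$ elements of $\Gamma$ can do so. The bound does not depend on the elements chosen, so $L_\alpha$ has finitely many commutators. In particular, the centralizer of each of its elements has finite index.

If $L_\alpha$ is a torsion group, then its finitely generated subgroups are virtually abelian, hence finite. Each of them embeds in $\Gamma$ under most $h_r$. Finite subgroups of $\Gamma$ have bounded order, so $L_\alpha$ is finite.

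Otherwise let $z_\alpha\in L_\alpha$ have infinite order. By the same bound, $h_r(z_\alpha)$ has infinite order for most $r$. Every element of $L_\alpha$ commutes with a positive power of $z_\alpha$, and its image therefore lies in $E(h_r(z_\alpha))$.
\end{proof}

Whenever two marked germs $\alpha,\beta$ are in the same $L$-orbit, choose $g_{\alpha\beta}\in L$ taking $\beta$ to $\alpha$. Represent all marked germs by segments of a common length $\kappa>0$. We take $\kappa$ so small that:
\begin{itemize}
\item the height is positive and monotone on each representative;
\item $g_{\alpha\beta}$ takes the representative of $\beta$ to that of $\alpha$;
\item the representative of $\alpha$ is fixed pointwise by $L_\alpha$ if this group is finite, and by $z_\alpha$ otherwise.
\end{itemize}
Fix a geodesic $[1,h_r(x)]$ for every long $x$. If the representative of $\alpha$ runs along $[*,x*]$ from distance $s$ to distance $s\pm\kappa$ from $*$, let $\alpha_r$ be the segment running along $[1,h_r(x)]$ from distance $sr$ to distance $(s\pm\kappa)r$ from $1$.

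A side of $\Pi_r$ is \emph{long} if its label $x$ is. Let $P,Q$ be its initial and final vertices, and let $u$ be the prefix of $w_r$ that precedes it. The side has two realizations, the segment $u[*,x*]$ in $T$ and the geodesic $P[1,h_r(x)]$ from $P$ to $Q$ in $\Delta$. Accordingly, a marked germ $\alpha$ on this side gives the germ $u\alpha$ in $T$ and the segment $P\alpha_r$ in $\Delta$, which we call its \emph{trace}.

The triangle $1PQ$ is thin, and $\abs{P},\abs{Q}=R+O(A)$. This yields the following fact.
\begin{itemize}
\item[(G5)] Let $0\le\eta\le\eta(x)$. The point of the geodesic $PQ$ at distance $\eta r$ from either endpoint is within $o(r)$ of $c_\theta(R-\eta r)$, where $\theta$ is the parameter of that endpoint.
\end{itemize}
The next lemma transfers coincidences from $T$ back to $\Delta$, no matter how many sides lie between the two that are involved.

\begin{lemma}\label{lem:transfer}
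For most $r$ there is a set $\Bcal_r$ of at most $A^{1/3}$ blocks, containing $\{h_r(x)\}$ for every long $x$, with the following property. Suppose that two marked germs, on long sides $\lambda$ and $\lambda'$ of $\Pi_r$, give the same germ in $T$. Let their traces run from $p$ to $q$ and from $p'$ to $q'$.
\begin{enumerate}
\item If $\lambda$ ends at $Q$ and $\lambda'$ starts at $P'$, then $Q\m P'$ lies in a block of $\Bcal_r$.
\item $d(q,q')\le d(p,p')+o(r)$.
\item If both germs are downward and issue from the same height, then $d(q,q')=o(r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha,\beta$ be the marked germs, let $u,u'$ be the prefixes preceding the two sides, and let $\lambda$ have label $x$ and initial vertex $P$. From $u\alpha=u'\beta$ we get $u\m u'=zg_{\alpha\beta}$ in $L$, with $z\in L_\alpha$. Since $h_r$ factors through $L$,
\[
P'=Ph_r(z)h_r(g_{\alpha\beta}),\qquad Q\m P'\in h_r(x)\m\,h_r(L_\alpha)\,h_r(g_{\alpha\beta}).
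\]
Each fixed element of $L$ has an $h_r$-image of length at most a constant times $r$. By Lemma~\ref{lem:stab}, the sets on the right are therefore covered by a number of blocks that is bounded independently of $r$. Adding the singletons $\{h_r(x)\}$ we obtain $\Bcal_r$, and~(1) holds.

The endpoints of $h_r(g_{\alpha\beta})\beta_r$ are within $o(r)$ of the corresponding endpoints of $\alpha_r$. Up to this error, the two traces are thus $P\alpha_r$ and $Ph_r(z)\alpha_r$. If $L_\alpha$ is finite, then $d(p,p')$ and $d(q,q')$ are both $o(r)$, and we are done.

Otherwise let $\gamma=h_r(z_\alpha)$; it moves the endpoints of $\alpha_r$ by $o(r)$. The stable translation lengths of infinite order elements of $\Gamma$ are bounded away from zero~\cite[III.$\Gamma$.3]{BH}. Applying the projection formula in the proof of Lemma~\ref{lem:sphere} to a bounded power of $\gamma$, we see that every point $y$ is within $C\,d(y,\gamma y)+C$ of an axis of $\gamma$. Hence $\alpha_r$ is within $o(r)$ of this axis, on which $h_r(z)$ acts as a translation up to $O(1)$. So there are a geodesic line $\ell$ and numbers $t,t'$ such that $p,q,p',q'$ are within $o(r)$ of
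\[
\ell(t),\quad\ell(t+\kappa r),\quad\ell(t'),\quad\ell(t'+\kappa r),
\]
respectively. This proves~(2).

Under the hypothesis of~(3), (G5) shows that $\abs{p}=\abs{p'}+o(r)$, and that both $\abs{q}-\abs{p}$ and $\abs{q'}-\abs{p'}$ equal $\kappa r+o(r)$. If $\ell(t_0)$ is a point of $\ell$ nearest to $1$, then $\abs{\ell(s)}=\abs{\ell(t_0)}+\abs{s-t_0}+O(1)$ for all $s$. It follows first that $t,t'\ge t_0-o(r)$, and then that $t=t'+o(r)$. This proves~(3).
\end{proof}

\section{The main theorem}\label{sec:main}

Letters that are not long fix $*$, so the realizations in $T$ of the long sides of $\Pi_r$ fit together into a path. By~\eqref{eq:generic} we have $w_r=1$ in $L$, and the path is closed. Parametrize it by arc length as $\zeta\colon[0,\Lambda]\to T$, starting and ending at the midpoint of a long side. Let $\varphi(t)$ be the height of $\zeta(t)$ in the side being traversed at time $t$. We call $t$ a \emph{summit} if it corresponds to the midpoint of a side.

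A nondegenerate interval $[s,s']\subseteq[0,\Lambda]$ is \emph{hanging} if at least one of its endpoints is a summit, $\zeta(s)=\zeta(s')$, and
\[
d_T\bigl(\zeta(s),\zeta(t)\bigr)=\varphi(s)-\varphi(t)\qquad\text{for all $t\in[s,s']$.}
\]
This is the behavior of the first example in~\S\ref{sec:examples}.

\begin{lemma}\label{lem:hanging}
For most $r$ the following statements hold.
\begin{enumerate}
\item The interval $[0,\Lambda]$ is not hanging.
\item If $[s,s']\subset(0,\Lambda)$ is hanging, then the germ obtained by following $\zeta$ backward from $s$ differs from the germ obtained by following it forward from $s'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $[s,s']$ be hanging, and put $m=\zeta(s)$ and $\eta=\varphi(s)=\varphi(s')$. Then $\eta=\eta(y)$ for some long $y$. Let $s=t_0<\cdots<t_k=s'$ be the times in $[s,s']$ at which $\varphi$ equals $\eta$; these are exactly the times at which $\zeta$ visits $m$. Let $\lambda_i$ be the side traversed at time $t_i$, and let it run from $P_i$ to $Q_i$. Every $\lambda_i$ has length at least $2\eta r-o(r)$, so by~\eqref{eq:chord} its arc has size at least $\eta r-o(r)$. If $t_i$ is a summit, as it is for $0<i<k$, then this size equals $\eta r+o(r)$, by Lemma~\ref{lem:polygon}(1) and~\eqref{eq:chord}.

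Between $t_i$ and $t_{i+1}$ the path stays in one component of $T\setminus\{m\}$. Hence the germ following $t_i$ equals the germ preceding $t_{i+1}$. Both are downward marked germs issuing from height $\eta$. By Lemma~\ref{lem:transfer}, the element $Q_i\m P_{i+1}$ lies in a block of $\Bcal_r$, and
\[
d(Q_i,P_{i+1})\le2(\eta-\kappa)r+o(r).
\]
By~\eqref{eq:chord}, one of the two arcs between these vertices has size at most $(\eta-\kappa)r+o(r)$. The arc from $P_{i+1}$ forward to $Q_i$ contains that of $\lambda_i$, and is too large. So the bound holds for the arc from $Q_i$ forward to $P_{i+1}$.

Now take vertices from two different pairs among $(Q_0,P_1),\ldots,(Q_{k-1},P_k)$. Each of the two arcs between them contains the arc of some $\lambda_i$. By~\eqref{eq:chord} their distance is at least $2\eta r-o(r)$, which exceeds $5A$. If $k\ge R$, the first $R$ pairs would thus form a $\Bcal_r$-chain. Since the loop is rough, $k<R$, and~\eqref{eq:union} gives
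\begin{equation}\label{eq:small}
\size{\text{the arc from $Q_0$ forward to $P_k$}}\le\eta r+o(r).
\end{equation}

If $[s,s']=[0,\Lambda]$, then $\lambda_k=\lambda_0$, and the arc of this side together with the arc in~\eqref{eq:small} covers the circle. The circle would have size at most $\eta r+o(r)$, whereas its size is $r^3-O(1)$. This proves~(1).

Suppose that the two germs in~(2) are equal. They are marked germs on $\lambda_0$ and $\lambda_k$, issuing from height $\eta$; let their traces run from $p$ to $q$ and from $p'$ to $q'$. By~\eqref{eq:small}, (G1) and (G5), we have $d(p,p')=o(r)$. Lemma~\ref{lem:transfer}(2) then gives $d(q,q')=o(r)$.

One of the two germs is downward, since one of $s,s'$ is a summit. If the other were upward, then by (G5) the numbers $\abs{q}$ and $\abs{q'}$ would differ by $2\kappa r+o(r)$, which is impossible. So both are downward. This means that both $s$ and $s'$ are summits, and that the germs point toward $P_0$ and $Q_k$, respectively. Consequently
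\[
d(P_0,Q_k)\le2(\eta-\kappa)r+o(r).
\]
As before, the arc from $Q_k$ forward to $P_0$ has size at most $(\eta-\kappa)r+o(r)$, because its complement contains the arc of $\lambda_0$. This arc, the arcs of $\lambda_0$ and $\lambda_k$, and the arc in~\eqref{eq:small} cover the circle. We reach the same contradiction as in~(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Context-free languages are indexed, so one direction follows from Theorem~\ref{thm:MS}. For the other, suppose that $\Gamma$ is not virtually free and that $W$ is indexed. Fix an $r$ for which Lemma~\ref{lem:hanging} holds, and set
\[
D(t)=d_T\bigl(\zeta(0),\zeta(t)\bigr).
\]
The functions $D$ and $\varphi$ are piecewise linear, with slopes $\pm1$. Each side is a geodesic in a tree, so once $D$ starts to increase along a side it increases until the end of that side.

Call $[s,s']\subset(0,\Lambda)$, with $s<s'$, an \emph{excursion} if $D\ge D(s)=D(s')$ on $[s,s']$, while $D<D(s)$ just before $s$ and just after $s'$. Since $T$ is a tree, an excursion satisfies $\zeta(s)=\zeta(s')$ and $d_T(\zeta(s),\zeta(t))=D(t)-D(s)$ for $t\in[s,s']$. Moreover, the germs preceding $s$ and following $s'$ are equal, as both point toward $\zeta(0)$. Lemma~\ref{lem:hanging}(2) therefore implies:
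\begin{itemize}
\item[$(\dagger)$] $D+\varphi$ is not constant on any excursion that has a summit as an endpoint.
\end{itemize}

We claim that $D+\varphi$ is nondecreasing. If not, let $s'$ be the first time at which $D$ and $\varphi$ start to decrease together. Then $D$ has been decreasing since the beginning of the current side. Hence $s'$ is a summit in $(0,\Lambda)$, and $D$ decreases on both sides of it. Let $s$ be the supremum of the times $t<s'$ with $D(t)<D(s')$. Then $[s,s']$ is an excursion, on which $D+\varphi$ is nondecreasing.

By~$(\dagger)$, there is a subinterval of $[s,s']$ on which $D$ and $\varphi$ both increase. Let $u$ be the right endpoint of the last such subinterval. Since $D$ keeps increasing until the end of the side, $u$ is a summit before $s'$, and $D$ increases on both sides of it. Also $D(u)>D(s')$. Let $u'<s'$ be the infimum of the times $t>u$ with $D(t)<D(u)$. Then $[u,u']$ is an excursion on which $D+\varphi$ is constant. This contradicts~$(\dagger)$ and proves the claim.

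Finally, $D+\varphi$ takes the same value at $0$ and at $\Lambda$, so it is constant. This says that $[0,\Lambda]$ is hanging, contrary to Lemma~\ref{lem:hanging}(1).
\end{proof}

\end{document}
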